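# Return to isotropy of the incompressible energy in rotating turbulence of Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an analytical theory of small-scale anisotropy in rotating turbulence of Bose-Einstein condensates. The state is modeled as a smooth condensate carrying vortices, plus isotropic Gaussian waves with spectrum $Ak^{-\alpha}$. The two-point function of the density-weighted velocity is obtained exactly. Even isotropic waves make the incompressible energy anisotropic: for weak waves on a lattice, it varies with the polar angle as $1+\cos^2\vartheta$. Nevertheless, for $3<\alpha<5$ and any fixed wave amplitude, isotropy is restored at high wavenumbers. The leading relative anisotropy is a quadrupole that decays as $k^{-(5-\alpha)}$, more slowly than the anisotropy of the compressible energy. For the Kolmogorov-Zakharov cascade, $\alpha=3$, a single law covers both regimes and defines a quantum counterpart of the Zeman wavenumber.

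## I. Introduction

Rotation singles out a direction in a turbulent fluid, but its influence need not reach the smallest eddies. In a classical fluid with angular frequency $\Omega$ and energy flux $\epsilon$, isotropy returns beyond the Zeman wavenumber $(\Omega^3/\epsilon)^{1/2}$ [1,2].

A Bose-Einstein condensate (BEC) responds to rotation by forming a lattice of quantized vortices [3]. The preferred direction is then stored in thin lines, whose cores contribute to the kinetic energy at arbitrarily high wavenumbers [4,5]. The classical argument therefore does not settle whether isotropy returns.

Without rotation, the direct cascade of a BEC is increasingly well understood [6]. Its momentum distribution becomes isotropic under anisotropic forcing [7,8], and a power law close to $k^{-3.5}$ has been measured [9]. For short waves on a uniform condensate, the three-wave kinetic equation has the Kolmogorov-Zakharov (KZ) solution $Ak^{-3}$ with $A\propto\epsilon^{1/2}$ [10]. Random waves also carry incompressible energy. Using an auxiliary wavefunction, dos Santos Filho and dos Santos [11] found that isotropic waves with spectrum $k^{-\alpha}$, $5/2<\alpha<5$, give a solenoidal velocity spectrum $k^{5-2\alpha}$ per mode when no condensate is present.

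Rotating quantum turbulence (RQT) has been explored mainly by experiment and simulation [12–15]. Sano and Tsubota [14] forced a trapped lattice at one rotation rate and one forcing amplitude. Their compressible energy became isotropic and scaled as $k^{-1.5}$. Their incompressible energy remained anisotropic and scaled as $k_z^{-2.5}$ near the rotation axis, which they ascribed to a direction-dependent energy flux. Later simulations surveyed the dependence on the rotation rate [15].

To our knowledge, it has remained open whether the incompressible energy ever becomes isotropic, at what rate, and beyond which wavenumber. We answer these questions for a condensate with random-phase short waves, allowing any rotation rate and any vortex geometry. The results are controlled asymptotics for this ensemble. The ensemble itself is the usual hypothesis of wave turbulence, and we do not derive it from the dynamics.

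## II. Theoretical model

### A. Gross-Pitaevskii model and wave ensemble

We use the units of Ref. [14], in which the Gross-Pitaevskii (GP) equation reads

$$
i\partial_t\psi=[-\nabla^2+V+g|\psi|^2-\Omega\hat L_z]\psi , \tag{1}
$$

and a uniform lattice has the line density $\ell=\Omega/2\pi$. The system occupies a periodic cube of side $L$. With $u=\psi/|\psi|$, the density-weighted velocity is $\boldsymbol w=\mathrm{Im}(u^*\nabla\psi)$ [4]. The incompressible and compressible energies per mode are

$$
e^i(\boldsymbol k)=\frac{\langle|\mathsf P\,\mathcal F[\phi\boldsymbol w]|^2\rangle}{V_\phi},\qquad
e^c(\boldsymbol k)=\frac{\langle|\hat{\boldsymbol k}\cdot\mathcal F[\phi\boldsymbol w]|^2\rangle}{V_\phi}. \tag{2}
$$

Here, $\mathcal F[f]=\int fe^{-i\boldsymbol k\cdot\boldsymbol r}d^3r$, $\hat{\boldsymbol k}=\boldsymbol k/k$, $\mathsf P=1-\hat{\boldsymbol k}\hat{\boldsymbol k}$, and $\langle\cdots\rangle$ is the ensemble average. The smooth real window $\phi$ selects the observed region, and $V_\phi=\int\phi^2d^3r$. The choice $\phi\equiv1$ gives the observables of Ref. [14]. Spatial averages are written as $\overline f=V_\phi^{-1}\int\phi^2f\,d^3r$.

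Our statistical assumption is

$$
\psi=\Psi+\chi,\qquad \chi=L^{-3/2}\sum_{\boldsymbol k}\sqrt{n(k)}\,g_{\boldsymbol k}e^{i\boldsymbol k\cdot\boldsymbol r}, \tag{3}
$$

where the $g_{\boldsymbol k}$ are independent standard complex Gaussian variables. The arbitrary smooth field $\Psi$ contains the trap profile, the vortices, and their large-scale distortions. The spectrum $n$ is a smooth positive radial function, equal to $Ak^{-\alpha}$ at large $k$, multiplied by a smooth cutoff that falls from one to zero between $k_d$ and $2k_d$. The wave density is $\sigma^2=\langle|\chi|^2\rangle$.

This ansatz is intended for wavelengths at which the nonlinear term is weak. Rotation does not conflict with it. In free space, $-\nabla^2-\Omega\hat L_z$ only rotates wave vectors and shifts phases, so it leaves the ensemble of $\chi$ invariant for every $\Omega$.

The condensate enters through

$$
\mathsf T_{ij}=\mathrm{Re}(\partial_i\Psi\,\partial_j\Psi^*),\qquad
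\rho=\frac{e^{-|\Psi|^2/\sigma^2}}{\pi\sigma^2},\qquad
\mathsf L=\overline{\rho\,\mathsf T}. \tag{4}
$$

The weight $\rho$ is the probability density of $\psi$ at zero. We call a state *columnar* if $\Psi$ and $\phi$ are independent of $z$ and the averaged tensors are isotropic in the $xy$ plane. Examples are a triangular lattice in a circular window, or any straight array averaged over its orientation about the $z$ axis.

### B. Analytical method

*Exact correlation function.* Let the subscripts 1 and 2 refer to the points $\boldsymbol R\pm\boldsymbol r/2$, and define

$$
D(\boldsymbol r)=\tfrac14\langle|\chi_1-\chi_2|^2\rangle,\qquad \mathcal F[D]=-n(k)/2\quad(\boldsymbol k\neq0). \tag{5}
$$

The variables $\zeta=(\psi_1+\psi_2)/2$ and $\eta=(\psi_1-\psi_2)/2$ are independent complex Gaussians. Their means are $m=(\Psi_1+\Psi_2)/2$ and $d=(\Psi_1-\Psi_2)/2$, and their variances are $\sigma^2-D$ and $D$. We need three functions of $(m,d,D)$, all even in $d$:

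$$
G=\langle|\psi_1\psi_2|^{-1}\rangle,\qquad U=\langle u_1^*u_2^*\rangle,\qquad F=\langle|\psi_1\psi_2|\rangle. \tag{6}
$$

The subscripts $m,m^*,d,d^*,D$ denote partial derivatives, and $G_0,F_0$ are the values at $d=0$. The relation $2\,\partial u^*/\partial\psi^*=1/|\psi|$ and the heat equation for Gaussian densities give

$$
G=U_{m^*m^*}-U_{d^*d^*},\qquad U_D=U_{dd^*}-U_{mm^*}. \tag{7}
$$

Since $u^*\nabla\psi=\nabla|\psi|+i\boldsymbol w$, we have

$$
w_{1i}w_{2j}=\partial_i|\psi_1|\,\partial_j|\psi_2|-\mathrm{Re}(u_1^*u_2^*\,\partial_i\psi_1\partial_j\psi_2).
$$

We average the last term by Gaussian integration by parts, a standard tool for random waves and their phase singularities [16]. With $D_i=\partial D/\partial r_i$, the only nonzero contractions are $\langle\partial_i\chi_1\,\chi_2^*\rangle=-2D_i$ and $\langle\partial_j\chi_2\,\chi_1^*\rangle=2D_j$. The result is

$$
\langle w_{1i}w_{2j}\rangle=\partial_{1i}\partial_{2j}F+S_{ij}, \tag{8}
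$$

$$
S_{ij}=D_iD_jG-\mathrm{Re}\big[D_j\partial_i\Psi_1(U_{m^*}+U_{d^*})-D_i\partial_j\Psi_2(U_{m^*}-U_{d^*})+\partial_i\Psi_1\partial_j\Psi_2\,U\big]. \tag{9}
$$

No expansion in the wave amplitude has been made.

*Behavior at small $D$.* Put $\lambda=\eta^2$, so that $\psi_1\psi_2=\zeta^2-\lambda$. The $\zeta$ average in each of $G,U,F$ has the form $\int f\,d^2\zeta/|\zeta^2-\lambda|$. Here, $f$ is the Gaussian density multiplied by $1$, $(\zeta^2-\lambda)^*$, and $|\zeta^2-\lambda|^2$, respectively. The substitution $\zeta=(v+\lambda/v)/2$ turns this integral into $\int_{|v|>|\eta|}f\,d^2v/|v|^2$.

The region $|v|>1$ gives a smooth function of small $\lambda$. In the remaining region, we expand $f$ in its everywhere convergent Taylor series. A monomial $\zeta^a\zeta^{*b}$ produces the terms

$$
2^{-a-b}\binom aj\binom bl\lambda^j\lambda^{*l}v^{a-2j}(v^*)^{b-2l}.
$$

Angular integration selects $a-2j=b-2l\equiv N$. The integral over $v$ is then $\pi(1-|\lambda|^N)/N$ for $N\ne0$ and $-\pi\ln|\lambda|$ for $N=0$. The terms containing $|\lambda|^N$ cancel in pairs under $(j,l)\to(a-j,b-l)$. Hence the $\zeta$ average equals $\mathcal A+\mathcal B\ln|\lambda|$, where $\mathcal A$ and $\mathcal B$ are smooth in $(\lambda,m,D)$. Moreover, $\mathcal B=O(|\lambda|^p)$, with $p=0,1,2$ for $G,U,F$.

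We next average over $\eta$, letting derivatives act on its Gaussian density. Each of $G,U,F$ is then a function smooth up to $D=0$ plus a singular part $X$. For small $D$ and $|d|\le\sqrt D$,

$$
|\partial_m^a\partial_d^b\partial_D^jX|\le C D^{\,p-j-b/2}|\ln D|, \tag{10}
$$

where conjugate derivatives are included.

For $G$, the $\zeta$ average approaches $\int_{|\zeta|>|\eta|/2}f\,d^2\zeta/|\zeta|^2$ as $\lambda\to0$. With $s=\sigma^2-D$ and Euler's constant $\gamma_E$, this gives

$$
\frac{e^{-|m|^2/s}}{s}\Big[\ln\frac{4s}{|\eta|^2}-\gamma_E+\mathcal E\Big(\frac{|m|^2}{s}\Big)\Big],\qquad \mathcal E(x)=\int_0^x\frac{e^t-1}{t}dt .
$$

Using $\langle\ln|\eta|^2\rangle=\ln D-\gamma_E+|d|^2/D+O(|d|^4/D^2)$, we obtain at $m=\Psi$

$$
\begin{aligned}
G_0&=\pi\rho\,[\ln(4\sigma^2/D)+\mathcal E(|\Psi|^2/\sigma^2)]+O(D\ln D),\\
G-G_0&=-\pi\rho|d|^2/D+O(|d|^2\ln D+|d|^4/D^2),\\
F_0&=|\Psi|^2+\sigma^2-D+O(D^2\ln D).
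\end{aligned} \tag{11}
$$

*Reduction of the incompressible spectrum.* Integrating the first term of Eq. (8) by parts gives $e^i=\mathsf P_{ij}\mathcal F[\mathcal R_{ij}]$, where

$$
\mathcal R_{ij}(\boldsymbol r)=V_\phi^{-1}\int d^3R\,[\phi_1\phi_2S_{ij}+\partial_i\phi_1\partial_j\phi_2F]. \tag{12}
$$

This function is smooth away from $\boldsymbol r=0$, so its behavior near the origin determines the high-$k$ spectrum. The projector removes antisymmetric terms and total derivatives $\partial_i(\cdots)$ and $\partial_j(\cdots)$. We write $\simeq$ for equality up to such terms and constants.

We expand in $\boldsymbol r$ at fixed $D$, using $m=\Psi+O(r^2)$ and $d=d_1+O(r^3)$, with $d_1=\boldsymbol r\cdot\nabla\Psi/2$. This yields

$$
\mathcal R_{ij}\simeq D_iD_j\overline{G(\Psi,d_1,D)}-D_jr_l\overline{Y_{il}}-\mathrm{Re}\,\overline{U\partial_i\Psi\partial_j\Psi}+V_\phi^{-1}\!\int F_0\,\partial_i\phi\,\partial_j\phi\,d^3R+Z_{ij},
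$$

$$
Y_{il}=\mathrm{Re}\,[U_{m^*}\partial_i\partial_l\Psi+U_{dd^*}\partial_i\Psi\partial_l\Psi+U_{d^*d^*}\partial_i\Psi\partial_l\Psi^*],
$$

where $U$ and its derivatives are evaluated at $(\Psi,0,D)$. The remainder has the form

$$
Z_{ij}=D_iD_jZ^{(1)}+D_jZ^{(2)}_i+Z^{(3)}_{ij}. \tag{13}
$$

Its three coefficients are smooth functions of $(\boldsymbol r,D)$ for $D>0$. At fixed $D$, they vanish as $r^2$, $r^3$, and $r^2$.

Now $-D_jr_l\overline{Y_{il}}\simeq\int^D\overline{Y_{ij}}\,dD$. In $\overline{Y_{ij}}$, we integrate $U_{m^*}\partial_i\partial_j\Psi$ by parts over $\boldsymbol R$. By Eq. (7), the total coefficient of $\partial_i\Psi\partial_j\Psi$ under the $D$ integral is $U_{dd^*}-U_{mm^*}-U_D=0$. That of $\partial_i\Psi\partial_j\Psi^*$ is $-G_0$. Therefore,

$$
\mathcal R_{ij}\simeq D_iD_j\overline{G(\Psi,d_1,D)}-\int^D\mathsf M_{ij}\,dD+Z_{ij},\qquad \mathsf M(D)=\overline{G_0\mathsf T}+\mathsf W. \tag{14}
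$$

The edge term $\mathsf W$ vanishes for $\phi\equiv1$. It is the symmetric part of

$$
V_\phi^{-1}\int[\partial_j(\phi^2)\,\mathrm{Re}(U_{m^*}\partial_i\Psi)-F_D\,\partial_i\phi\,\partial_j\phi]\,d^3R .
$$

We estimate remainders by the following rule. If a function localized near the origin satisfies $|\partial^Nf|\le C_Nr^{\gamma-N}|\ln r|^q$ for all $N$, with $\gamma>-3$, then $\mathcal F[f]=O(k^{-3-\gamma}\ln^qk)$. To see this, bound the region $r<1/k$ directly and integrate by parts in each dyadic shell outside it. Because Eq. (10) holds for all derivatives, our remainders are of this kind.

## III. Analytical results

### A. Anisotropy produced by weak isotropic waves

We first replace $\chi$ by $\tau\chi$ and let $\tau\to0$. Let $e^{i,c}_{\rm w}$ be the spectra of the fluctuating part of $\boldsymbol w$, divided by $\tau^2$. We assume that $\boldsymbol J=\nabla\mathrm{Re}\Psi\times\nabla\mathrm{Im}\Psi$ is nonzero on the vortex lines in the support of $\phi$, and write $\boldsymbol t=\boldsymbol J/|\boldsymbol J|$ for their tangent.

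Consider a closed cone of directions with $\hat{\boldsymbol k}\cdot\boldsymbol t\neq0$ on all these lines. In this cone, for any $\alpha>0$ and $1\ll k\le k_d/2$,

$$
e^i_{\rm w}=\pi\,\mathrm{tr}(\mathsf P\mathsf L^0)\,n(k)\ln k+O(n),\qquad e^c_{\rm w}=\tfrac12k^2n(k)[1+o(1)], \tag{15}
$$

where $\mathsf L^0=V_\phi^{-1}\int\phi^2\,\mathsf T|\boldsymbol J|^{-1}ds$ is an integral along the lines. For circular cores, $\mathsf T/|\boldsymbol J|=1-\boldsymbol t\boldsymbol t$. A straight lattice of such cores thus gives

$$
\frac{e^i_{\rm w}}{e^c_{\rm w}}\sim\Omega\,(1+\cos^2\vartheta)\,\frac{\ln k}{k^2}\qquad(\vartheta\ne\pi/2), \tag{16}
$$

where $\vartheta$ is the angle between $\boldsymbol k$ and the rotation axis. The wave-induced incompressible energy is twice as large on the axis as near the equator, although the waves are exactly isotropic.

To derive Eq. (15), let $u_0=\Psi/|\Psi|$. We have $|u-u_0|\le2\tau|\chi|/|\Psi|$, and $1/|\Psi|$ is integrable on the window. Dominated convergence therefore justifies linearizing $\mathcal F[\phi\boldsymbol w]$ in $\tau$. The linear term is

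$$
\phi\,\delta\boldsymbol w=\nabla\,\mathrm{Im}(\phi u_0^*\chi)-\mathrm{Im}(\boldsymbol a\chi),\qquad \boldsymbol a=\phi\frac{\nabla\Psi^*}{|\Psi|}+u_0^*\nabla\phi .
$$

The gradient has no transverse part, so

$$
e^i_{\rm w}=\frac1{4L^3V_\phi}\sum_{\boldsymbol p}|\mathsf P\,\mathcal F[\boldsymbol a](\boldsymbol p)|^2\,[n(|\boldsymbol k-\boldsymbol p|)+n(|\boldsymbol k+\boldsymbol p|)]. \tag{17}
$$

Let $\varrho$ be the distance to the nearest line. Let $\boldsymbol a_K$ be $\boldsymbol a$ passed through a smooth filter that equals one for $p<K$ and zero for $p>2K$. Since $|\boldsymbol a|\le C/\varrho$ and $|\nabla\boldsymbol a|\le C/\varrho^2$, we have $|\boldsymbol a_K|\le CK$ for $\varrho<1/K$, and $|\boldsymbol a_K-\boldsymbol a|\le C/(K\varrho^2)$ elsewhere.

It follows that $\|\boldsymbol a_{2K}-\boldsymbol a_{K/2}\|_2=O(1)$, so each octave of $p$ contributes $O(1)$ to $\sum|\mathcal F[\boldsymbol a]|^2$. The same bounds show that a sum over $p<K$ equals, up to $O(1)$, the corresponding integral over $\varrho>1/K$. Using $\mathrm{Re}\Psi$ and $\mathrm{Im}\Psi$ as transverse coordinates in that integral gives

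$$
\frac1{L^3V_\phi}\sum_{p<K}\mathrm{Re}\big(\mathcal F[a_i]\mathcal F[a_j]^*\big)=2\pi\mathsf L^0_{ij}\ln K+O(1). \tag{18}
$$

In a tube around the lines, $\boldsymbol t\cdot\nabla\Psi=0$. Repeated differentiation along $\boldsymbol t$ therefore leaves $\boldsymbol a$ integrable. Integration by parts shows that $\mathcal F[\boldsymbol a]$ decays faster than any power in a slightly enlarged cone.

We now split the sum in Eq. (17) into three parts.

1. Balls around $\boldsymbol p=\pm\boldsymbol k$, with radius a small fixed fraction of $k$, are negligible by this rapid decay.
2. For $p<k/2$, we use $n(|\boldsymbol k\pm\boldsymbol p|)=n(k)[1+O(p/k)]$ and Eq. (18). This gives the logarithm in Eq. (15), with an error $O(n)$.
3. Elsewhere, $n(|\boldsymbol k\pm\boldsymbol p|)\le Cp^{-\alpha}$, and the octave bound gives $O(n)$.

For $e^c_{\rm w}$, the leading term is the same sum with $\mathsf P\mathcal F[\boldsymbol a]$ replaced by $k\mathcal F[\phi u_0^*]$. Since $\|\phi u_0^*\|_2^2=V_\phi$, the same splitting gives the second relation in Eq. (15).

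### B. Emergence of isotropy at finite amplitude

The limits $\tau\to0$ and $k\to\infty$ do not commute. We now fix any $A>0$, take $3<\alpha<5$, and remove the cutoff. We set $h=\alpha-3$ and $\delta=\min(h,2-h)$, and denote traceless parts by a superscript $\circ$. For every smooth $\Psi$, uniformly over all directions,

$$
e^i(\boldsymbol k)=I(k)-\frac{n(k)}2\,\hat{\boldsymbol k}\cdot\big[\pi(h\ln k+\kappa)\mathsf L+\mathsf K\big]^\circ\cdot\hat{\boldsymbol k}+O(k^{-\alpha-\delta}\ln k), \tag{19}
$$

$$
e^c(\boldsymbol k)=I^c(k)+O(k^{-\alpha}\ln k). \tag{20}
$$

The functions $I$ and $I^c$ depend only on $|\boldsymbol k|$ and satisfy

$$
I=b_hA^2k^{5-2\alpha}[\pi h\,\overline\rho\,\ln k+O(1)],\qquad I^c\sim\tfrac12k^2n(k). \tag{21}
$$

The constants are

$$
c(h)=-4\pi\Gamma(h+2)\sin\frac{\pi h}2,\qquad \beta=-\frac A{2c(h)},\qquad
b_h=\frac{h^2\Gamma(2h)\cot(\pi h/2)}{8\pi(1-h)\Gamma(h+2)^2},
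$$

$$
\kappa=\ln\frac{4\sigma^2}{\beta}+1-h\frac{c'(h)}{c(h)}-\frac{h(h+4)}{2(2-h)},\qquad
\mathsf K=\pi\,\overline{\rho\,\mathcal E(|\Psi|^2/\sigma^2)\mathsf T}+\mathsf W|_{D=0}.
$$

The coefficient $b_h$ is positive, with $b_1=1/64$ defined by continuity. The power $5-2\alpha$ of the isotropic part agrees with Ref. [11]. The angular term in Eq. (19) is what determines the return to isotropy.

To derive these relations, we first justify the limit $k_d\to\infty$. Uniformly in $k_d$, we have $|\nabla D|\le Cr^{h-1}$, $D\ge C^{-1}r^2$, and $G\le C|\ln D|$ near the origin. The functions $F$, $U$, and $U_{m^*}\pm U_{d^*}$ are bounded. Hence $S_{ij}$ is dominated by the integrable function $C(1+r^{2h-2})|\ln r|$, and the limit can be taken in Eq. (9).

The transform of $r^h$ is $c(h)k^{-3-h}$. By Poisson summation and cubic symmetry,

$$
D=\beta r^h+\beta_2r^2+O(r^4),
$$

where the last two terms are smooth. In particular, $|d|^2/D=O(r^{2-h})$, so Eqs. (10) and (11) apply. The three terms of $Z_{ij}$ are $O(r^{2h}\ln r)$, $O(r^2\ln r)$, and $O(r^2\ln r)$. Their transforms lie within the error of Eq. (19). Three contributions remain in Eq. (14).

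The first is $D_iD_j\overline{G_0}$. It is an isotropic tensor up to $O(r^{2+h}\ln r)$ and therefore contributes to $I$. Its leading part is $h^2\beta^2r^{2h-4}r_ir_j\overline{G_0}$, with $\overline{G_0}=-\pi h\overline\rho\ln r+O(1)$. The relation $r^{2h-4}r_ir_j\simeq\delta_{ij}r^{2h-2}/(2-2h)$ gives

$$
\mathsf P_{ij}\mathcal F[h^2\beta^2r^{2h-4}r_ir_j]=\frac{h^2\beta^2c(2h-2)}{1-h}\,k^{-2h-1}=b_hA^2k^{5-2\alpha}.
$$

Differentiating with respect to the exponent of $r$ shows that $-\ln r$ becomes $\ln k+O(1)$. This proves the first relation in Eq. (21).

The second contribution is

$$
-\int_0^D\mathsf M\,dD=-D\,\{\pi[\ln(4\sigma^2/D)+1]\mathsf L+\mathsf K\}+O(D^2\ln D).
$$

We use $\mathcal F[r^h\ln r]=(c'/c-\ln k)\mathcal F[r^h]$ and $\mathcal F[\beta r^h]=-n/2$. The contribution to $e^i$ is

$$
\frac n2\,\mathrm{tr}\Big(\mathsf P\Big\{\pi\Big[h\ln k+\ln\frac{4\sigma^2}\beta+1-h\frac{c'}c\Big]\mathsf L+\mathsf K\Big\}\Big). \tag{22}
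$$

The third contribution comes from $G-G_0$. Up to $O(r^{2h}\ln r+r^2\ln r)$, it equals

$$
-\frac\pi4h^2\beta\,r^{h-4}r_ir_j\,(\boldsymbol r\cdot\mathsf L\cdot\boldsymbol r).
$$

The trace of $\mathsf L$ again gives an isotropic term. For the harmonic polynomial $q=\boldsymbol r\cdot\mathsf L^\circ\cdot\boldsymbol r$, we have

$$
\partial_i\partial_j(r_ir_jr^{h-4}q)=(h+1)(h+2)r^{h-4}q,\qquad \nabla^2(r^{h-2}q)=(h-2)(h+3)r^{h-4}q,
$$

and $\mathcal F[r^{h-2}q]=h^{-1}(h+3)\,q(\hat{\boldsymbol k})\mathcal F[r^h]$. Subtracting the longitudinal part from the trace yields

$$
\mathsf P_{ij}\mathcal F[r^{h-4}r_ir_jq]=\frac{2(h+4)}{h(2-h)}\,q(\hat{\boldsymbol k})\,\mathcal F[r^h]. \tag{23}
$$

This supplies the last term of $\kappa$. Adding it to Eq. (22), and absorbing all traces into $I$, proves Eq. (19).

For the compressible energy, the first term of Eq. (8) contributes $k^2\mathcal F[V_\phi^{-1}\int\phi_1\phi_2F\,d^3R]$ and terms with derivatives of $\phi$. By Eq. (10) with $p=2$, the function being transformed is $\overline{F_0}(D)$ plus a smooth function plus $O(r^{2+h}\ln r)$. By Eq. (11), it gives an isotropic term $\sim k^2n/2$ and an error $O(k^{-\alpha}\ln k)$.

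The terms with derivatives of $\phi$ are $O(k^{-\alpha})$, because $\phi_2\nabla\phi_1-\phi_1\nabla\phi_2=O(r)$. Finally, the symmetric part of $S_{ij}$ consists of $D_iD_jG_0$, a smooth function, and $O(r^h\ln r)$. This proves Eq. (20).

The logarithms cancel when Eq. (19) is divided by $I$. For a columnar state, $\mathsf L=\mathsf L_{xx}\,\mathrm{diag}(1,1,0)$, and

$$
\frac{e^i(\boldsymbol k)}{I(k)}-1=\Big(\frac{k_*}{k}\Big)^{5-\alpha}\Big[P_2(\cos\vartheta)+O\Big(\frac1{\ln k}\Big)\Big],\qquad
k_*^{5-\alpha}=\frac{\mathsf L_{xx}}{3b_hA\,\overline\rho}, \tag{24}
$$

where $P_2$ is the Legendre polynomial. Thus the incompressible energy does become isotropic. Its anisotropy decays more slowly than that of the compressible energy, which is $O(k^{-2}\ln k)$ by Eq. (20).

The coefficient in Eq. (24) has a topological lower bound. Suppose that a planar region on which $\phi=1$ has winding number $N_v>0$, and that $|\Psi|\ge f_0$ on its boundary. Then $\Psi$ takes almost every value in the disk $|\zeta|<f_0$ at least $N_v$ times. Since $\mathsf T_{xx}+\mathsf T_{yy}\ge2|J_z|$, a change of variables gives, for any nonnegative function $H$,

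$$
\overline{H(\Psi)\mathsf T_{xx}}\ge\frac{N_vL}{V_\phi}\int_{|\zeta|<f_0}H(\zeta)\,d^2\zeta . \tag{25}
$$

For a window fitted to a uniform lattice, $N_vL/V_\phi$ approaches $\Omega/2\pi$. The choice $H=\rho$ then gives $\mathsf L_{xx}\ge(\Omega/2\pi)(1-e^{-f_0^2/\sigma^2})$. The exponent $5-\alpha$ is therefore sharp at every wave amplitude.

### C. Crossover in the Kolmogorov-Zakharov cascade

For $\alpha=3$, the wave density is $\sigma^2=(A/2\pi^2)[\ln k_d+O(1)]$. We consider a long inertial range, $k_d\to\infty$ at fixed $\sigma$, so that $A\to0$. Fix $0<\mu<1/2$. Uniformly for $A^{-\mu}\le k\le k_d^{1-\mu}$ and over all directions,

$$
e^i(\boldsymbol k)=\frac{A^2\,\overline{G_0}}{8\pi^2k}[1+o(1)]+\frac A{2k^3}\big[\mathrm{tr}(\mathsf P\mathsf M)+o(1)\big]. \tag{26}
$$

The first $o(1)$ is independent of direction. Both $\overline{G_0}$ and $\mathsf M$ are evaluated at $D_k=(A/4\pi^2)\ln(k_d/k)$.

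To derive Eq. (26), we split Eq. (14) smoothly at $r_1=k^{-1}k_d^{-\mu/2}$. For $r<r_1$, we have

$$
D\ge C^{-1}A\min(1,k_d^2r^2),\qquad |\nabla D|\le CAr^{-1}\min(1,k_d^2r^2).
$$

Thus $|d|^2\le D$ in this ball. By Eq. (10), all terms other than $D_iD_j\overline{G_0}$ are $O(|\ln r|)$. They contribute $O(r_1^3\ln k_d)=o(Ak^{-3})$. The isotropic part of $D_iD_j\overline{G_0}$ contributes $O(A^2r_1\ln k_d)=o(A^2/k)$, and its anisotropic part is negligible.

For $r>r_1$, both $D$ and $\sigma^2-D$ stay bounded away from zero. All the Gaussian averages are then smooth, with uniformly bounded derivatives. Near the origin,

$$
D=\frac A{4\pi^2}\big[\ln(k_dr)+\beta_0+\beta_2'r^2+O(r^4)\big],
$$

with $k_d$-independent smooth terms, up to corrections that decay faster than any power of $k_dr$. Hence $\Delta=D-D_k=O(A[1+|\ln kr|])$ and $\partial^N\Delta=O(Ar^{-N})$ for $N\ge1$. We expand in $\Delta$.

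1. The term $D_iD_j\overline{G_0}$ has the leading part $(A/4\pi^2)^2\overline{G_0}(D_k)r_ir_j/r^4$. Since $\mathsf P_{ij}\mathcal F[r_ir_j/r^4]=2\pi^2/k$, it gives the first term of Eq. (26). The isotropic corrections have relative size $O(A+k^{-2})$, and the anisotropic ones are $o(Ak^{-3})$.
2. The integral of $\mathsf M$ gives $-\mathsf M(D_k)\Delta+O(\Delta^2)$. By Eq. (5), this is the second term of Eq. (26), with an error $O(A^2k^{-3})$.
3. The terms $D_iD_j\overline{(G-G_0)}$ and $D_iD_jZ^{(1)}$ contribute $O(A^2k^{-3})$. The term $D_jZ_i^{(2)}$ and the difference $Z^{(3)}(\boldsymbol r,D)-Z^{(3)}(\boldsymbol r,D_k)$ contribute $O(Ak^{-5})$.
4. All remaining terms are uniformly smooth. Their transforms are $O(k^{-N})$ for every $N$, which is $o(Ak^{-3})$ because $k\ge A^{-\mu}$.

This proves Eq. (26). For a columnar state, its leading terms become

$$
e^i(\boldsymbol k)\approx\frac{A^2\,\overline{G_0}}{8\pi^2k}\Big[1+\frac{k_\Omega^2}{k^2}(1+\cos^2\vartheta)\Big],\qquad
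k_\Omega^2=\frac{4\pi^2\,\mathsf M_{xx}}{A\,\overline{G_0}}. \tag{27}
$$

The wavenumber $k_\Omega\propto A^{-1/2}$ lies inside the range of validity. Near it, $D_k\to\sigma^2/2$, so the coefficients can be evaluated with $G_0=\langle|\psi|^{-1}\rangle^2$. Below $k_\Omega$, the spectrum scales as $k^{-3}(1+\cos^2\vartheta)$. Above it, the spectrum is isotropic and scales as $k^{-1}$, up to the slow variation of $\overline{G_0}$ with $\ln k$.

Thus $k_\Omega$ plays the role of the Zeman wavenumber. Writing $\mathsf M_{xx}=\Lambda\Omega$ and using $A\propto\epsilon^{1/2}$ [10], we find at fixed $\sigma$ and $\overline{G_0}$

$$
k_\Omega\propto(\Lambda\Omega)^{1/2}\epsilon^{-1/4}, \tag{28}
$$

in contrast to the classical $\Omega^{3/2}\epsilon^{-1/2}$. The dimensionless factor $\Lambda$ contains the vortex cores and the solid-body flow within the window. Since $G_0\sim|\Psi|^{-2}$ for $|\Psi|\gg\sigma$, Eq. (25) gives $\Lambda\ge\ln(f_0/\sigma)-O(1)$ for a uniform lattice, apart from the edge term.

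### D. Comparison with the simulations

By Eq. (21), the compressible spectrum $k^{-1.5}$ of Ref. [14] corresponds to $\alpha=7/2$, for which $b_{1/2}=1/9\pi^2$. Near the rotation axis, we then predict $k_z^{-7/2}\ln k_z$ in the weak-wave regime and $k_z^{-2}\ln k_z$ asymptotically. The relative anisotropy of $e^i$ decays as $k^{-3/2}$, whereas that of $e^c$ is at most of order $k^{-2}\ln k$. This agrees with the observation that only the compressible energy appeared isotropic.

The reported slope $-2.5$ lies between our two exponents and was measured over less than a decade. It is compatible with a crossover, but we have not tested this interpretation against the data. In any case, an anisotropic $e^i$ does not by itself imply an anisotropic energy flux, because isotropic waves already produce one.

The simulations also show lattice peaks near $k_z=0$. Their coherent part comes from the mean field $\langle\boldsymbol w\rangle=\mathrm{Im}(\langle u^*\rangle\nabla\Psi)$. This field is smooth for $\sigma>0$, so its spectrum eventually decays faster than any power. For a columnar state, the anisotropy should therefore change sign as $k$ increases: the equatorial excess due to the lattice gives way to the axial excess of Eq. (24).

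## IV. Conclusion

We calculated the small-scale angular distribution of the kinetic energy for a rotating condensate with isotropic random waves. The incompressible energy is anisotropic because the waves are superposed on the transverse gradients of the vortices. For weak waves on a lattice, this produces the factor $1+\cos^2\vartheta$. At finite amplitude and $3<\alpha<5$, the gradients of the waves eventually dominate, and isotropy returns at the sharp rate $k^{-(5-\alpha)}$. For the KZ cascade, Eq. (27) describes the crossover between the two regimes.

Earlier simulations found an anisotropic incompressible spectrum at one parameter set. The present results give its angular form, its decay rate, and its crossover wavenumber for general rotation and forcing. They rest on the ensemble in Eq. (3) and take the wave exponent as an input. Correlations between short waves and vortex cores, inhomogeneity of the waves in a trap, and residual anisotropy of the wave spectrum are not included. Simulations with a longer inertial range could assess these effects by testing Eqs. (24) and (27), whose coefficients are fixed by the measured $\Psi$ and $n(k)$.
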